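\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\concept}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\stab}{\mathcal{S}}
\newcommand{\stabc}{\prescript{c}{}{\mathcal{S}}}
\newcommand{\fun}{\mathcal{L}}
\newcommand{\Diff}{\textnormal{Diff}}
\newcommand{\Emb}{\textnormal{Emb}}
\newcommand{\Gr}{\textnormal{Gr}}
\newcommand{\std}{u_{\textnormal{std}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}

\title[Trapping discs]{Trapping discs and the spaces of asymptotically stable vector fields and Lyapunov functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

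\begin{abstract}
We give a short proof of Kvalheim's theorem on the space of globally asymptotically stable $C^r$ vector fields on $\R^n$ and the space of proper $C^r$ Lyapunov functions: each is path-connected and simply connected for $n\neq 4,5$, and weakly contractible for $n\leq 3$.

The proof surrounds the equilibria of a compact family by trapping discs, and then contracts the family by three explicit deformations. It handles both spaces and every $r$ at once, and the given family is never smoothed. The same deformations solve the associated $C^r$ boundary value problem and identify the weak homotopy type of both spaces.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

By the converse theorems of Kurzweil and Massera, a globally asymptotically stable equilibrium always has a smooth Lyapunov function \cite{kurzweil,massera}. Wilson showed that the level sets of such a function are homotopy spheres \cite{wilson67}. Kvalheim used the sublevel sets to study the space of all such systems \cite{kvalheim}. Here we obtain his main theorem by a shorter route, which uses just one trapping disc for each system.

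Fix $n\geq 1$ and $1\leq r\leq\infty$. Write $\stab^r(\R^n)$ for the set of $C^r$ vector fields on $\R^n$ with a globally asymptotically stable equilibrium. Write $\fun^r(\R^n)$ for the set of proper $C^r$ functions $\R^n\to[0,\infty)$ that have exactly one critical point and vanish there. Both carry the compact-open $C^r$ topology. The result is

\begin{Th}[{\cite[Thm~1]{kvalheim}}]\label{th:main}
For $n\neq 4,5$, each of $\stab^r(\R^n)$ and $\fun^r(\R^n)$ is path-connected and simply connected. For $n\leq 3$, each is weakly contractible.
\end{Th}

Our homotopies lose no derivatives, so the following theorem comes with no further work. A family $(u_p)_{p\in P}$ is called \concept{jointly $C^r$} if $(p,x)\mapsto u_p(x)$ is $C^r$.

\begin{Th}[{\cite[Thm~2]{kvalheim}}]\label{th:extension}
Let $P$ be a compact smooth manifold with boundary. Suppose that $n\leq 3$, or that $n\geq 6$ and $\dim P\leq 2$. Then every jointly $C^r$ family in $\stab^r(\R^n)$ or $\fun^r(\R^n)$ over $\partial P$ extends to such a family over $P$.
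\end{Th}

A brief additional argument gives the weak homotopy type. Let $\Gr(D^n,\R^n)=\Emb(D^n,\R^n)/\Diff(D^n)$ be the space of smooth $n$-discs in $\R^n$.

\begin{Th}[{\cite[Thm~4]{kvalheim}}]\label{th:type}
For $n\neq 4,5$, both $\stab^r(\R^n)$ and $\fun^r(\R^n)$ are weakly homotopy equivalent to $\Gr(D^n,\R^n)$.
\end{Th}

As in \cite{kvalheim}, we prove all three theorems also for the subspace $\stabc^r(\R^n)$ of complete vector fields, and for the subspaces in which the equilibrium or minimum is the origin. We do not revisit the local triviality of the sublevel set map \cite[Thm~3]{kvalheim}, which our argument does not need.

The only earlier proof of Theorem~\ref{th:main} known to us is the one in \cite{kvalheim}. It exhibits a space of $C^\infty$ Lyapunov functions as a fiber bundle over a space of discs, contracts the fiber, and studies the base through a second bundle. The other spaces are then reached by a chain of weak equivalences, which rest on relative smoothing lemmas and on Wilson's converse theorem for compact invariant sets \cite{wilson69}. We use neither bundle and none of these comparisons, and we need a converse theorem only for a single equilibrium. Alexander's theorem on spheres in $\R^3$ also takes the place of Perelman's theorem. We keep the classical theorems of Smale, Cerf, and Hatcher on discs and their diffeomorphisms.

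Several ingredients have earlier sources. Reading the answer off the topology of sublevel discs is Kvalheim's idea, and Lemma~\ref{lem:lyapunov} below is essentially Wilson's argument \cite{wilson67}. Our shrinking step is Alexander's trick \cite{alexander23}. A two-sided version of it, built from gradient flows and a flattening lemma of Fathi and Pageault \cite{fathi}, is \cite[Lem.~1]{kvalheim}. Our final rescaling is the one used for Morse minima and hyperbolic equilibria in \cite[App.~A]{kvalheim}. Jongeneel glues in a small quadratic function by the same kind of cutoff that we use \cite[\S3]{jongeneel26}, and he had earlier proved a path-connectedness result for semiflows \cite{jongeneel24}. What we add is the observation that a parametrized trapping disc is all that these deformations require, together with a direct construction of such discs.

\subsection{Outline of the proof of Theorems~\ref{th:main} and \ref{th:extension}}

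Suppose that a vector field points into a disc along its boundary. On a thin shell inside the disc, deform it linearly to the radial field. Shrink everything enclosed by that shell to the center, while slowing the field down so that all derivatives converge. The result is radial near the center, so magnifying it gives $x\mapsto -x$. The same formulas work for functions and in compact families, in every dimension.

It remains to find the discs. Pointing inward along a compact hypersurface is an open condition. Hence finitely many Lyapunov functions and a partition of unity produce a smooth bundle of trapping discs over the parameter space. In the stated dimensions, this bundle is trivial.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:contract} contracts a family with given trapping discs. Section~\ref{sec:discs} constructs the discs and proves Theorems~\ref{th:main} and \ref{th:extension}. Section~\ref{sec:type} proves Theorem~\ref{th:type} and is not used elsewhere.

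\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces and families}

Smooth means $C^\infty$, and $D^n$ is the closed unit disc. Throughout, $\X$ is one of $\stab^r(\R^n)$, $\stabc^r(\R^n)$, $\fun^r(\R^n)$. For $u\in\X$, let $x_*(u)$ be its equilibrium or minimum, and put $\X_0=\{u\in\X\colon x_*(u)=0\}$. To treat the cases together, set
\[
\begin{array}{llll}
X_u=u, & \std(x)=-x, & d=1 & \text{for vector fields,}\\[2pt]
X_u=-\nabla u, & \std(x)=\norm{x}^2, & d=2 & \text{for functions.}
\end{array}
\]
A \concept{family} is a continuous map $p\mapsto u_p$ into $\X$. Homotopies are made stationary near their ends before being concatenated, so that joint regularity is preserved.

\subsection{Quoted results}\label{subsec:quoted}

Apart from textbook topology, the proofs of Theorems~\ref{th:main} and \ref{th:extension} use three facts.

\begin{enumerate}
\item[(A)] For each $F\in\stab^1(\R^n)$ there is $U\in\fun^\infty(\R^n)$ with $x_*(U)=x_*(F)$ and $\ip{\nabla U}{F}<0$ away from this point (\cite{kurzweil,massera}; see \cite[Thm~2.4]{bacciotti}).

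\item[(B)] Let $n\neq4,5$. A compact contractible smooth $n$-manifold in $\R^n$ whose boundary is homotopy equivalent to $S^{n-1}$ is diffeomorphic to $D^n$. For $n\geq6$ this is a consequence of Smale's $h$-cobordism theorem \cite[\S9, Prop.~A]{milnor}. For $n=3$ the boundary is a smooth $2$-sphere, and this is Alexander's theorem \cite[Thm~1.1]{hatchernotes}. For $n\leq2$ it follows from the classification of curves and surfaces.

\item[(C)] For $n\geq6$, the orientation-preserving diffeomorphisms of $D^n$ form a path-connected group \cite{cerf}. For $n\leq3$, the inclusion $O(n)\hookrightarrow\Diff(D^n)$ is a weak homotopy equivalence (convexity for $n=1$, Smale \cite{smale} for $n=2$, Hatcher \cite[Appendix]{hatcher} for $n=3$).\footnote{For $n=2,3$, these theorems are often stated as the contractibility of the fiber of the restriction fibration $\Diff(D^n)\to\Diff(S^{n-1})$. The form above follows because $O(n)\hookrightarrow\Diff(S^{n-1})$ is a homotopy equivalence, which is elementary for $n=2$ and is \cite[Thm~A]{smale} for $n=3$.}
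\end{enumerate}

\subsection{Trapping domains}

Let $M\subset\R^n$ be a nonempty compact smooth $n$-dimensional submanifold with boundary. We say that $M$ \concept{traps} $u\in\X$ if $X_u$ points strictly into $M$ along $\partial M$. This is an open condition on $u$. It forces $x_*(u)$ to lie in the interior of $M$. Indeed, for a vector field, $M$ is closed and forward invariant and has no equilibrium on its boundary. For a function, the minimum over $M$ cannot be attained on $\partial M$.

\begin{Lem}\label{lem:lyapunov}
For each $u\in\X$ there is a continuous proper function $U\colon\R^n\to[0,\infty)$ that vanishes only at $x_*(u)$, and elsewhere is smooth with $\ip{\nabla U}{X_u}<0$. Each set $\{U\leq c\}$ with $c>0$ traps $u$, and is diffeomorphic to $D^n$ if $n\neq4,5$. Moreover, for every $n$, the map $x_*\colon\X\to\R^n$ is continuous.
\end{Lem}

\begin{proof}
Put $\Omega=\R^n\setminus\{x_*(u)\}$. For a vector field, take $U$ from (A). For a function, use the density of smooth functions in the strong $C^1$ topology \cite[\S2.2]{hirsch} to choose a smooth $U$ on $\Omega$ with $|U-u|<u/2$ and $\norm{\nabla U-\nabla u}<\norm{\nabla u}$, and extend it by zero.

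The sets $\{U\leq c\}$ trap $u$, so each of them traps all nearby elements of $\X$. They shrink to $x_*(u)$ as $c\to0$, so $x_*$ is continuous.

The flow of $\nabla U/\norm{\nabla U}^2$ identifies $\Omega$ with $U^{-1}(c)\times(0,\infty)$ so that $U$ is the second coordinate. Thus $U^{-1}(c)\simeq S^{n-1}$, and $\{U\leq c\}$ is a deformation retract of $\R^n$. Now apply (B).
\end{proof}

\section{Contracting a trapped family}\label{sec:contract}

In this section $n$ is arbitrary. Section~\ref{subsec:splicing} gives a test for membership in $\X$, and section~\ref{subsec:deformations} uses it to construct the contraction.

\subsection{Splicing lemma}\label{subsec:splicing}

Let $e\colon D^n\to\R^n$ be a smooth embedding. Put $M=e(D^n)$ and $z=e(0)$. On $M$ we use the coordinate $y=e^{-1}(x)$ and the radius $\rho=\norm{y}$. A formula in $y$ describes a function or vector field in this chart, but gradients and inner products are always the Euclidean ones in $x$. Call $v$ \concept{inward} at a point of $M\setminus\{z\}$ if $\ip{X_v}{\nabla\rho}<0$ there. This is a convex condition on $v$.

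\begin{Lem}\label{lem:splice}
Suppose that $M$ traps $u\in\X$, and let $0<t<1$. Let $v$ be a $C^r$ vector field or function, of the same kind as $u$, such that
\begin{itemize}
\item $v=u$ outside $M$,
\item $v$ is inward on $\{t\leq\rho\leq1\}$, and
\item on $\{\rho\leq t\}$, $v$ is the pullback of some $v'\in\X$ by a diffeomorphism onto a domain that traps $v'$.
\end{itemize}
Then $v\in\X$.
\end{Lem}

\begin{proof}
For a vector field, a forward trajectory starting outside $M$ follows $u$ until it reaches $M$. A trajectory in the compact shell crosses it in finite time. It then stays in $\{\rho\leq t\}$, where it is a copy of a trajectory of $v'$. So the copy of $x_*(v')$ attracts every point, and it is stable because stability is local. A change on a compact set does not affect completeness.

A function $v$ as above tends to $\infty$ at infinity and has exactly one critical point, with value $0$. That point must be its minimum.
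\end{proof}

\subsection{Three deformations}\label{subsec:deformations}

\begin{Prop}\label{prop:contract}
Let $(u_p)$ be a family in $\X$ over a closed manifold $P$. Let $e_p\colon D^n\to\R^n$ be a jointly smooth family of embeddings such that $e_p(D^n)$ traps $u_p$. Then $(u_p)$ is homotopic in $\X$ to the constant family $\std$. Moreover, the homotopy
\begin{enumerate}
\item[(a)] is jointly $C^r$ if $(u_p)$ is,
\item[(b)] stays in $\X_0$ if $u_p\in\X_0$ and $e_p(0)=0$ for all $p$, and
\item[(c)] is trapped by $D^n$ at all times if every $e_p$ is the inclusion.
\end{enumerate}
\end{Prop}

\begin{proof}
We drop $p$ from the notation. Since $P$ is compact, all constants and estimates can be taken uniform in $p$.

Choose $0<a<b<1$ such that $u$ is inward on the shell $A=\{a\leq\rho\leq1\}$. For vector fields, put $q(y)=-y$ and $\varepsilon=1$. For functions, put $q(y)=c\norm{y}^2$. In that case $u>0$ on $A$, so we can choose $c>0$ and then $\varepsilon>0$ with
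\begin{equation}\label{eq:order}
\varepsilon u\leq q\leq u\quad\text{on }A.
\end{equation}
In both cases, $q$ is inward on $M\setminus\{z\}$ and satisfies $s^dq(y/s)=q(y)$ for $s>0$.

\smallskip
\emph{Step 1: insert a radial shell.}
Let $\alpha$ and $\beta$ be smooth nondecreasing functions of $\rho$ that rise from $0$ to $1$, with $\alpha'$ supported in $(a,b)$ and $\beta'$ supported in $(b,1)$. Define
\[
w_0=(1-\beta)q+\beta u,\qquad
w_1=(1-\alpha)\varepsilon u+(\alpha-\beta)q+\beta u
\]
on $M$, and $w_0=w_1=u$ outside $M$. Then $w_0=q$ near $\{\rho\leq b\}$, $w_0=w_1$ near $\{b\leq\rho\leq1\}$, and $w_1=\varepsilon u$ on $\{\rho\leq a\}$.

We claim that $w_1$ is inward on $A$. For vector fields this follows from convexity. For functions,
\[
\nabla w_1=\big((1-\alpha)\varepsilon+\beta\big)\nabla u+(\alpha-\beta)\nabla q+\big(\alpha'(q-\varepsilon u)+\beta'(u-q)\big)\nabla\rho .
\]
On $A$, each gradient on the right has positive inner product with $\nabla\rho$. The coefficients are nonnegative by \eqref{eq:order}, and the first two never vanish together. This proves the claim. It follows that $w_0$ is inward on all of $M\setminus\{z\}$.

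Lemma~\ref{lem:splice} with $t=a$ shows that the straight line from $u$ to $w_1$ lies in $\X$, since on $\{\rho\leq a\}$ its members are positive constant multiples of $u$. With $t=b$ and $v'$ a positive multiple of $\std$, it shows that $w_0\in\X$.

\smallskip
\emph{Step 2: shrink the core.}
For $0<s\leq1$, define
\[
w_s=\begin{cases}
s^d\,w_1(y/s) & \text{on }\{\rho\leq sb\},\\
w_0 & \text{elsewhere.}
\end{cases}
\]
Both expressions equal $q$ near $\{\rho=sb\}$, and $s=1$ gives back $w_1$. Lemma~\ref{lem:splice} with $t=sb$ shows that $w_s\in\X$. For $-1\leq s<0$, put $w_s=w_0$.

The derivatives of $w_s$ may blow up as $s\downarrow0$. To damp them, define
\[
\mu(s,\tau)=\exp\left(-\frac{1-s^2}{s^2+\tau}\right),\qquad \mu(0,0)=0,
\]
on $[-1,1]\times[0,\infty)$. This function is smooth, takes values in $[0,1]$, is nondecreasing in $\tau$, and vanishes only at $(0,0)$. There, $\mu$ and each of its partial derivatives are $O((s^2+\tau)^N)$ for every $N$. Set
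\begin{equation}\label{eq:H}
H_s=\begin{cases}
\mu(s,\norm{x-z}^2)\,w_s & \text{for vector fields,}\\
\mu(s,w_s)\,w_s & \text{for functions.}
\end{cases}
\end{equation}
Since $\mu(\pm1,\tau)=1$, we have $H_1=w_1$ and $H_{-1}=w_0$.

Each $H_s$ lies in $\X$. For vector fields, the factor in \eqref{eq:H} vanishes only when $s=0$ and $x=z$, and $z$ is the equilibrium of $w_0$. So the factor merely slows down the motion along each orbit. For functions, $\tau\mapsto\mu(s,\tau)\tau$ is a smooth homeomorphism of $[0,\infty)$ with positive derivative on $(0,\infty)$.

It remains to check regularity at $s=0$. Here a \emph{derivative} means an $x$-derivative of order at most $r$, including order zero. In case (a), it means any derivative in $(s,p,x)$ of order at most $r$. Let $\tilde H_s$ be given by \eqref{eq:H} with $w_0$ in place of $w_s$. The derivatives of $\tilde H$ are continuous everywhere, and those of $H$ are continuous for $s>0$. The difference $H-\tilde H$ vanishes outside the cone $\{s>0,\ \rho\leq sb\}$.

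On this cone, the second argument of $\mu$ is $O(s^2)$ in both formulas. So $\mu$ and its partial derivatives are $O(s^N)$ there for every $N$. On the other hand, each derivative of $w_s$ or $w_0$ is $O(s^{-m})$ for some $m$. By the chain rule, every derivative of $H-\tilde H$ tends uniformly to zero as $s\downarrow0$. Since $H-\tilde H=0$ for $s\leq0$, these derivatives exist and are continuous across $s=0$. Thus $H$ is a homotopy between $w_1$ and $w_0$ with the required regularity.

\smallskip
\emph{Step 3: magnify the center.}
We now work in the coordinate $x$. Follow the translations $w_0(x+tz)$, $0\leq t\leq1$, by the rescalings
\[
K_s(x)=s^{-d}\,w_0(z+sx),\qquad 1\geq s>0.
\]
All of these lie in $\X$. Near $z$, we have $w_0=q$, which is smooth in $(p,x)$ and vanishes to order $d$ at $z$. By Taylor's theorem, $K$ extends to $s=0$, and is smooth in $(s,p,x)$ near $\{s=0\}$. For vector fields, $K_0(x)=-x$. For functions, $K_0(x)=c\norm{(D_0e)^{-1}x}^2$, and we finish with the straight line from this positive definite form to $\norm{x}^2$.

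\smallskip
Concatenating the three steps gives the homotopy, and (a) holds by construction. In case (b), $z=0$ and no step moves the equilibrium or minimum. In case (c), Steps 1 and 2 change $X_u$ along $S^{n-1}$ only by a positive factor. In Step 3, $z=0$, and $D^n$ traps $K_s$ because $w_0$ is inward on $\{\rho=s\}$. Finally, $K_0$ is a positive multiple of $\std$.
\end{proof}

\section{Existence of trapping discs}\label{sec:discs}

Section~\ref{subsec:bundle} constructs a bundle of trapping discs, and section~\ref{subsec:trivial} trivializes it. Theorems~\ref{th:main} and \ref{th:extension} then follow in section~\ref{subsec:proofs}.

\subsection{A bundle of discs}\label{subsec:bundle}

\begin{Lem}\label{lem:bundle}
Let $n\neq4,5$, and let $(u_p)$ be a family in $\X$ over a closed connected manifold $P$. Then there is a smooth $D^n$-bundle $E\subset P\times\R^n$ over $P$ whose fiber $M_p$ traps $u_p$ for every $p$.
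\end{Lem}

\begin{proof}
Since $x_*$ is continuous, some closed ball $B$ contains every $x_*(u_p)$ in its interior. Given $p$, take $U$ for $u_p$ from Lemma~\ref{lem:lyapunov}, scaled so that $U<1$ on $B$. The inequality $\ip{\nabla U}{X_{u_p}}<0$ on the compact set $\{U\leq2\}\setminus\operatorname{int}B$ persists for nearby parameters. We therefore get a finite open cover $N_1,\dots,N_k$ of $P$ and functions $U_1,\dots,U_k$ with $U_i<1$ on $B$ and
\begin{equation}\label{eq:persist}
\ip{\nabla U_i}{X_{u_p}}<0\quad\text{on }\{U_i\leq2\}\setminus B,\quad\text{for all }p\in N_i.
\end{equation}
We may assume that no $N_i$ is redundant. Let $(\psi_i)$ be a subordinate smooth partition of unity. Then $\psi_1(p_1)=1$ for some $p_1$.

Choose a smooth $\theta\colon[0,\infty)\to\R$ that vanishes at $1$, has $\theta'>0$ on $[0,2)$, and is constant on $[2,\infty)$. Define
\[
h(p,x)=\sum_i\psi_i(p)\,\theta(U_i(x)),\qquad E=\{h\leq0\}.
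\]
The function $h$ is negative on $P\times B$, smooth outside that set, and positive outside a compact set. At a zero of $h$,
\[
\ip{\nabla_xh}{X_{u_p}}=\sum_i\psi_i(p)\,\theta'(U_i)\,\ip{\nabla U_i}{X_{u_p}}<0.
\]
Indeed, every term is nonpositive by \eqref{eq:persist}. Since $h=0$, some $i$ has $\psi_i(p)>0$ and $U_i(x)\leq1$, and that term is negative.

Thus $M_p$ traps $u_p$, and the compact manifold $E$ and its boundary both project submersively to $P$. By Ehresmann's theorem, $E$ is a smooth fiber bundle. Its fiber over $p_1$ is $\{U_1\leq1\}$, which is a disc by Lemma~\ref{lem:lyapunov}.
\end{proof}

\subsection{Parametrizing the discs}\label{subsec:trivial}

\begin{Prop}\label{prop:discs}
Let $(u_p)$ be a family in $\X$ over a closed manifold $P$. Suppose that $n\leq3$, or that $n\geq6$ and $\dim P\leq1$. Then there is a jointly smooth family of embeddings $e_p\colon D^n\to\R^n$ such that $e_p(D^n)$ traps $u_p$. If every $u_p$ lies in $\X_0$, we can take $e_p(0)=0$.
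\end{Prop}

\begin{proof}
We may assume that $P$ is connected. Take the discs $M_p$ from Lemma~\ref{lem:bundle}. The diffeomorphisms $D^n\to M_p$, taken modulo precomposition by $O(n)$, form a fiber bundle over $P$ with fiber $Q=\Diff(D^n)/O(n)$.

By polar decomposition, each $O(n)$-coset of embeddings $D^n\to\R^n$ has exactly one member whose derivative at $0$ is symmetric and positive definite. This member depends continuously on the coset. In particular, $\Diff(D^n)\cong Q\times O(n)$. So by (C), $Q$ is weakly contractible for $n\leq3$ and path-connected for $n\geq6$. Under either hypothesis, we can therefore build a section of the bundle cell by cell over a triangulation of $P$. Taking the preferred member of each coset gives a continuous family of diffeomorphisms $e_p\colon D^n\to M_p$.

The pairs $(p,e)$ such that $e$ is an embedding whose image traps $u_p$ form an open subset of $P\times C^\infty(D^n,\R^n)$. Hence we may replace $e_p$ by the jointly smooth family $\sum_j\chi_j(p)\,e_{p_j}$, where $(\chi_j)$ is a smooth partition of unity with sufficiently small supports and $p_j\in\operatorname{supp}\chi_j$.

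If $u_p\in\X_0$ for all $p$, then $e_p^{-1}(0)$ is an interior point of $D^n$ that depends smoothly on $p$. Precompose $e_p$ with the hyperbolic translation of $D^n$ that takes $0$ to this point.
\end{proof}

\subsection{Homotopy groups and extensions}\label{subsec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $k\leq1$ if $n\geq6$, and let $k\geq0$ be arbitrary if $n\leq3$. By Propositions~\ref{prop:discs} and \ref{prop:contract}, every continuous map from $S^k$ to $\X$ or $\X_0$ is homotopic in that space to the constant map $\std$. So the space is path-connected and its $k$-th homotopy group vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:extension}]
The same two propositions, applied over $\partial P$, give a jointly $C^r$ homotopy in $\X$ or $\X_0$ from the given family to $\std$. Make it stationary near its ends, place it on a collar of $\partial P$, and extend by $\std$.
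\end{proof}

\section{The weak homotopy type}\label{sec:type}

This section derives Theorem~\ref{th:type} from Proposition~\ref{prop:contract}(c). We use the following special case of Weiss's lemma on microfibrations \cite[Lem.~2.2]{weiss}: if $T$ is an open subset of a product $Y\times Z$ and every fiber of the projection $T\to Y$ is nonempty and weakly contractible, then this projection is a weak homotopy equivalence.

\begin{proof}[Proof of Theorem~\ref{th:type}]
The translations $u(x+tx_*(u))$, $0\leq t\leq1$, deformation retract $\X$ onto $\X_0$. So it is enough to treat $\X$. The set
\[
T=\{(u,M)\in\X\times\Gr(D^n,\R^n)\colon M\text{ traps }u\}
\]
is open. We show that both of its projections have weakly contractible fibers.

First fix $M$. By the disc theorem and the uniqueness of tubular neighborhoods \cite[Ch.~8]{hirsch}, there is a diffeomorphism $\phi$ of $\R^n$ with $\phi(D^n)=M$ whose radial derivative along $S^{n-1}$ is normal to $\partial M$. Then $M$ traps $u$ if and only if $D^n$ traps $\phi^*u$. So the fiber over $M$ is homeomorphic to the fiber over $D^n$. That fiber contains $\std$ and is weakly contractible by Proposition~\ref{prop:contract}(c).

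Now fix $u$, and take $U$ from Lemma~\ref{lem:lyapunov}. The fiber over $u$ contains the disc $M_*=\{U\leq1\}$. Let $(M_p)_{p\in S^k}$ be a continuous family in this fiber, and let $\delta_p$ be the signed distance to $\partial M_p$, negative inside. By compactness there is $\eta>0$ such that, on $\{|\delta_p|<2\eta\}$, the function $\delta_p$ is smooth, varies continuously with $p$ in the $C^\infty$ sense, and satisfies $\ip{\nabla\delta_p}{X_u}<0$. Choose a smooth nondecreasing $\sigma\colon\R\to\R$ that is locally constant outside $[-\eta,\eta]$, with $\sigma(0)=0$ and $\sigma'(0)>0$. Put
\[
h_{t,p}=(1-t)\,\sigma(\delta_p)+t\,(U-1),\qquad 0\leq t\leq1.
\]
This function is negative at $x_*(u)$ and positive outside $M_p\cup M_*$. At each of its zeros, $\ip{\nabla h_{t,p}}{X_u}<0$. For $t>0$, the second summand contributes a negative term and the first a nonpositive one. For $t=0$, the zero set is $\partial M_p$.

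So the domains $\{h_{t,p}\leq0\}$ trap $u$. They vary continuously by the implicit function theorem, and they are discs by Ehresmann's theorem applied in $t$. They form a homotopy from $(M_p)$ to the constant family $M_*$.

By Weiss's lemma, both maps in $\X\leftarrow T\to\Gr(D^n,\R^n)$ are weak homotopy equivalences.
\end{proof}

\end{document}
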